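# Quasilinearity and Rigidity of Supertropical Forms of Arbitrary Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izhakian, Knebusch and Rowen proved that, over a tangible supersemifield, a Cauchy–Schwarz inequality decides whether a quadratic form is additive on the span of two vectors. If it is not, the mixed coefficient is determined at least up to its ghost value. We extend this theorem to forms of any degree, to any finite family of vectors, and to every supertropical semiring whose nonzero ghosts form a nontrivial cancellative monoid. The exact criterion for additivity is a Hölder inequality corrected by residues modulo the degree. The alternative "additive or rigid" persists in the dense case. In the discrete case it fails in every degree $\ge3$, and we prove rigidity beyond an explicit bound, which is optimal for pairs of vectors. We also describe the minimal vectors of forms of any degree.

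## Introduction

Let $R$ be a commutative semiring with $1$, and put $e:=1+1$. One calls $R$ **supertropical** if $e+e=e$ and, for all $a,b\in R$,
$$ea\ne eb\ \Rightarrow\ a+b\in\{a,b\},\qquad\quad ea=eb\ \Rightarrow\ a+b=ea .$$
Then $eR$ is totally ordered by $u\le v\Leftrightarrow u+v=v$, and $ea=0$ only for $a=0$. The elements of $\mathcal T:=R\setminus eR$ are **tangible**, and those of $\mathcal G:=eR\setminus\{0\}$ are **ghost**. A term $a$ of a finite sum is **dominant** if $ea$ is maximal. The sum equals $a$ if $a$ is the only dominant term, and equals $ea$ otherwise.

A **quadratic pair** $(q,b)$ on an $R$-module $V$ consists of a map $q:V\to R$ and a symmetric bilinear form $b$, a **companion** of $q$, with
$$q(\lambda x)=\lambda^2q(x),\qquad q(x+y)=q(x)+q(y)+b(x,y).$$
Additive forms are called **quasilinear**.

Our starting point is the key theorem of Izhakian, Knebusch and Rowen [QF2, Theorem 1.5]. It assumes that $R$ is a nontrivial tangible supersemifield, i.e., that $\mathcal T$ is a group and $e\mathcal T=\mathcal G\neq\{e\}$. It says that $q$ is quasilinear on $Rx+Ry$ iff
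$$e\,b(x,y)^2\le e\,q(x)q(y),\tag{0.1}$$
and that otherwise all companions agree at $(x,y)$. There is one exception. If $\mathcal G$ has a least element $c_0>e$ and $eb(x,y)^2=c_0q(x)q(y)\neq 0$, then $q$ is quasilinear on $Rx+Ry$ when $q(x)$ and $q(y)$ are both ghost. Otherwise the companions agree at $(x,y)$ up to ghost value.

The quasilinearity criterion is carried over to the case that $eR$ is a semifield in [QF2, Theorem 1.12, Remark 1.13]. In that form it underlies the geometry of ray spaces developed by Izhakian and Knebusch [IK1, IK2, IK3]. Their recent rigidity theorem [IK4, Theorem 1.2] needs values in an additively cancellative submonoid, and in a supertropical semiring such a submonoid is zero. We know of no version of the key theorem in higher degree or without invertibility of ghosts.

We remove both restrictions. Let $f$ be a form of degree $d$, with
$$f(\lambda_1x_1+\dots+\lambda_nx_n)=\sum_m a_m\lambda^m ,$$
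and assume only that $\mathcal G\ne\{e\}$ is a cancellative monoid. The analogue of (0.1) is the Hölder inequality
$$e\,a_m^d\le e\prod_i f(x_i)^{m_i}.\tag{0.2}$$
The main results are Theorem 2.6, which decides quasilinearity in all cases, and Theorem 3.3, which produces rigid coefficients.

For illustration, let $\mathcal G=(\mathbb Z,+)$ and $f(x_i)\ne0$. Let $c_i\in\mathbb Z$ be the ghost value of $f(x_i)$, let $h_m$ be the left side of (0.2) minus the right side, and put
$$w(m)=\min_{j:\,m_j>0}\ \sum_i m_i\big((c_j-c_i)\bmod d\big),\qquad \sigma(m)=\sum_{i<j}m_im_j .$$

- Quasilinearity is equivalent to $h_m\le w(m)$ for all $m$, together with a tangibility condition in the case of equality.
- We have $w(m)\le\sigma(m)$, and this is optimal for each $m$.
- If $m$ has $s\ge2$ nonzero entries and $h_m>(1-\frac1s)\,d\,\sigma(m)$, then $f$ determines the ghost value of some nonzero mixed coefficient. Over a tangible supersemifield it determines the coefficient itself.

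The last two bounds coincide exactly when $d=2$, where both are the constant $c_0$ of [QF2]. The rigidity bound is optimal for $s=2$ in every degree. We do not determine the optimal bound for $s\ge3$, but for odd $d$ our examples reach about half of the stated one.

Several tools have precedents. Over divisibly closed semifields, the uniqueness of essential monomials is known [IR, Theorem 3.21]. The difficulties here come from the lack of divisibility. The convex subgroup in Convention 2.2 is borrowed from the model theory of ordered abelian groups, where it goes back to Gurevich and Schmitt; see [CH]. Lemma 3.2 is related to the tropical combinatorial Nullstellensatz of Grigoriev and Podolskii [GP], which finds a grid point at which a single monomial dominates. We need that monomial to be mixed, and we obtain this by combining the classical farthest-point device of convex geometry with a rounding argument.

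Presentations of forms are introduced in §1. Quasilinearity is treated in §2 and rigidity in §3. In §4 we return to quadratic forms and recover [QF2, Theorem 1.5], without using the companion tables of [QF1]. In §5 we extend the classification of minimal vectors in [QF2, §§6–7].

**Notation 0.1.** We write $a\le_\nu b$, $a<_\nu b$, $a\cong_\nu b$ for $ea\le eb$, $ea<eb$, $ea=eb$. An integer $d\ge2$ is fixed. An **exponent** is a vector $m\in\mathbb N_0^n$ with $\sum m_i=d$. It is **mixed** if $\operatorname{supp}(m)=\{i\mid m_i>0\}$ has at least two elements. The remaining exponents $d\varepsilon_i$, where $\varepsilon_i$ is the $i$-th unit vector, are **pure**. We put $m\cdot t=\sum m_it_i$ and $\|m\|^2=\sum m_i^2$, so that $\sigma(m)=(d^2-\|m\|^2)/2$.

## 1. Families of vectors and their presentations

**Convention 1.1.** In §§1–4, $R$ is a supertropical semiring for which $\mathcal G$ is a cancellative monoid under multiplication and $\mathcal G\ne\{e\}$. No condition is imposed on $\mathcal T$.

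Let $\Gamma\neq0$ be the ordered group of fractions of $\mathcal G$, *written additively*. Let $|a|\in\Gamma$ be the image of $ea$, with $|0|=-\infty$. Thus
$$|ab|=|a|+|b|,\qquad |a+b|=\max(|a|,|b|).$$
Clearing denominators gives the following fact:
$$\text{for }t\in\Gamma^n\text{ there are }\gamma\in\Gamma\text{ and }\lambda\in\mathcal G^n\text{ with }|\lambda_i|=t_i+\gamma\text{ for all }i.\tag{1.1}$$

A nonzero ordered abelian group is **discrete** if it has a least positive element, and **dense** otherwise. If $\Gamma$ is discrete, we denote this element by $p$. In a dense group, for any $\eta>0$ and $N\in\mathbb N$ there is $\delta>0$ with $N\delta<\eta$. Indeed, $2\min(\eta',\eta-\eta')\le\eta$ for $0<\eta'<\eta$, and one iterates.

**Definition 1.2.** A map $f:V\to R$ on an $R$-module $V$ is a **form of degree $d$** if, for each finite family $x=(x_1,\dots,x_n)$ in $V$, there are elements $a_m\in R$, indexed by the exponents, with
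$$f\Big(\sum_i\lambda_ix_i\Big)=\sum_m a_m\lambda^m\qquad\text{for all }\lambda\in R^n .$$
We call $(a_m)$ a **presentation** of $f$ at $x$. We call an exponent $m$ **rigid** if all presentations at $x$ have the same $a_m$, and **$\nu$-rigid** if they all have the same $ea_m$. We call $x$ **quasilinear** if $f$ is additive on $\sum Rx_i$.

Homogeneous polynomials on free modules are forms. So are quadratic forms on arbitrary modules, since each companion gives a presentation. In every presentation the coefficient at $d\varepsilon_i$ is $f(x_i)$. We put
$$\alpha_i:=f(x_i),\qquad c_i:=|\alpha_i|,\qquad D(\lambda):=\sum_i\alpha_i\lambda_i^d .$$

**Proposition 1.3.** *Fix a presentation at $x$. Then $x$ is quasilinear iff*
$$D(\lambda)+a_m\lambda^m=D(\lambda)\tag{1.2}$$
*for every mixed $m$ and every $\lambda\in R^n$ with $\operatorname{supp}(\lambda)=\operatorname{supp}(m)$.*

*Proof.* Comparing $|\lambda|$ and $|\mu|$ shows that $(\lambda+\mu)^d=\lambda^d+\mu^d$ in $R$. So $D$ is additive, and $x$ is quasilinear iff $f(\sum\lambda_ix_i)=D(\lambda)$ for all $\lambda$. For $z,a\in R$ we have
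$$z+a=z\iff |a|<|z|,\ \text{ or }\ |a|=|z|\text{ and }z\in eR.\tag{1.3}$$
Hence $z$ absorbs a finite sum iff it absorbs each summand. Thus $x$ is quasilinear iff (1.2) holds for all mixed $m$ and all $\lambda$.

If $\lambda_i=0$ for some $i\in\operatorname{supp}(m)$, then (1.2) is trivial. Adding the terms $\alpha_i\lambda_i^d$ with $i\notin\operatorname{supp}(m)$ to both sides preserves (1.2). So the stated $\lambda$ suffice. ∎

## 2. Hölder ratios and the criterion for quasilinearity

We fix a presentation at $x$ and a mixed exponent $m$, and put $J=\operatorname{supp}(m)$. The indices $i,j$ run through $J$.

**Definition 2.1.** If $a_m$ and all $\alpha_i$ are nonzero, the **Hölder ratio** at $m$ is
$$h_m:=d\,|a_m|-\sum_i m_ic_i\in\Gamma .$$

For $d=2$ this is the CS-ratio of [QF2], written additively.

**Convention 2.2.** We distinguish five cases. The first two are as follows.

- **Case 0:** some $\alpha_i$ is zero.
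- **Case I:** all $\alpha_i$ are nonzero, and the $c_i$ are congruent modulo $d\Gamma$.

Otherwise, let $\Delta$ be the largest convex subgroup of $\Gamma$ such that the $c_i$ are *not* all congruent modulo $\Delta+d\Gamma$. It exists because the convex subgroups with this property form a nonempty chain, whose union has the property since $J$ is finite. A bar denotes images in the ordered group $\bar\Gamma=\Gamma/\Delta\ne0$.

- **Case II:** $\bar\Gamma$ is dense.
- **Case III:** $\bar\Gamma$ is discrete and $\Delta\ne0$.
- **Case IV:** $\bar\Gamma$ is discrete and $\Delta=0$.

In Cases III and IV, let $p'$ be the least positive element of $\bar\Gamma$. Thus $p'=p$ in Case IV. The subgroup $\mathbb Zp'$ is convex, so $\mathbb Zp'\cap d\bar\Gamma=d\mathbb Zp'$. By the maximality of $\Delta$, there are therefore unique $r_{ji}\in\{0,\dots,d-1\}$ with
$$\bar c_j-\bar c_i\equiv r_{ji}\,p'\pmod{d\bar\Gamma},$$
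and $r_{ji}p'$ is the least nonnegative element of its residue class. We put
$$w_j:=\sum_i m_ir_{ji},\qquad w=w(m):=\min_j w_j .$$
For each $j$ some $r_{ji}$ is nonzero, so $w\ge1$.

**Definition 2.3.** In Case IV, an index $j$ is **critical** if the following hold.

1. $w_j=w$, and $r_{ji}\ne0$ for all $i\ne j$.
2. There are nonzero $\lambda_i\in R$ with $\alpha_j\lambda_j^d\in\mathcal T$ and $d(|\lambda_i|-|\lambda_j|)=c_j-c_i-r_{ji}p$ for all $i$.

Condition 2 implies $\alpha_j\in\mathcal T$. It is *equivalent* to $\alpha_j\in\mathcal T$ if $eR$ is a semifield (take $\lambda_j=1$). By (1.1), the same is true if $e\mathcal T=\mathcal G$ and $\mathcal T$ is closed under multiplication.

**Definition 2.4.** The exponent $m$ is **excessive** if $a_m\ne0$ and the condition in the following table holds.

| Case | Condition |
|---|---|
| 0 | none |
| I | $h_m>0$ |
| II | $\bar h_m>0$ |
| III | $\bar h_m\ge wp'$ |
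| IV | $h_m>wp$, or $h_m=wp$ and there is a critical index |

Case II requires an approximation lemma.

**Lemma 2.5.** *Let $B$ be a dense ordered abelian group. Assume that $\beta\in C+dB$ for every nonzero convex subgroup $C$. Then for each $\eta>0$ there is $u\equiv\beta\pmod{dB}$ with $0<du<\eta$.*

*Proof.* Choose $\delta>0$ with $d^2\delta<\eta$. After changing $\beta$ modulo $dB$, it lies in the convex subgroup generated by $\delta$. Then there is an integer $N$ with $0<\beta-Nd\delta\le d\delta$. Take $u=\beta-Nd\delta$. ∎

**Theorem 2.6.** *Let $f$ be a form of degree $d$ on an $R$-module, and choose any presentation at a finite family $x$. Then $x$ is quasilinear iff no mixed exponent is excessive.*

*Proof.* By Proposition 1.3, it suffices to show that $m$ is excessive iff (1.2) fails for some $\lambda$ with support $J$. We may assume $a_m\ne0$. Put
$$g(\lambda):=|a_m\lambda^m|-|D(\lambda)|,$$
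read as $+\infty$ if $D(\lambda)=0$. By (1.3), equation (1.2) fails iff either $g(\lambda)>0$, or $g(\lambda)=0$ and $D(\lambda)\in\mathcal T$. A common translation of the $|\lambda_i|$ does not change $g$. So by (1.1) we may prescribe these values freely when computing $g$.

*Case 0.* If $\alpha_j=0$, then increasing $|\lambda_j|$ makes $g$ larger than any given element of $\Gamma$.

In the other cases, put $u_i:=|D(\lambda)|-|\alpha_i\lambda_i^d|$. Since $\sum m_i=d$,
$$d\,g(\lambda)=h_m-m\cdot u.\tag{2.1}$$
The vector $u$ lies in one of the sets
$$U_j:=\{u\in\Gamma^J\mid u_j=0,\ \ u_i\ge0,\ \ u_i\equiv c_j-c_i \ (\mathrm{mod}\ d\Gamma)\text{ for all }i\}.$$
Conversely, every $u\in U_j$ occurs: apply (1.1) to $t_i=(c_j-c_i-u_i)/d$.

*Case I.* The minimum of $m\cdot u$ is $0$, and it is attained only at $u=0$. There $D(\lambda)$ has at least two dominant terms, so it is ghost. Thus (1.2) can fail iff $h_m>0$.

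*Case II.* For $u\in U_j$, the elements $\bar u_i\ge0$ are not all zero, by the definition of $\Delta$. Hence $\bar h_m\le0$ forces $g<0$.

Now let $\bar h_m>0$, and fix $j$. By the maximality of $\Delta$, Lemma 2.5 applies to each $\bar c_j-\bar c_i$ in $\bar\Gamma$. Lifting to $\Gamma$, we obtain $u\in U_j$ with $0<d\bar u_i<\bar h_m$ for all $i\ne j$. Then $m\cdot\bar u<\bar h_m$, so $g$ exceeds every element of $\Delta$.

*Case III.* For $u\in U_j$ we have $\bar u_i\ge r_{ji}p'$, and hence $m\cdot\bar u\ge wp'$. So $\bar h_m<wp'$ forces $g<0$.

Now let $\bar h_m\ge wp'$, and choose $j$ with $w_j=w$. Choose $u_i\equiv c_j-c_i\pmod{d\Gamma}$ with $\bar u_i=r_{ji}p'$ and $u_j=0$. If $r_{ji}=0$, we can make $u_i\ge0$ by adding an element of $d\Delta$. Then $u\in U_j$ and $\bar g\ge0$.

Take $i$ with $r_{ji}\ne0$. For $\delta\in\Delta$, replacing $u_i$ by $u_i-d\delta$ keeps $u$ in $U_j$ and adds $m_i\delta$ to $g$. Since $\Delta\ne0$, we can make $g$ larger than any given element of $\Delta$.

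*Case IV.* On $U_j$ the minimum of $m\cdot u$ is $w_jp$, attained only at $u=(r_{ji}p)_i$. By (2.1) this settles the cases $h_m>wp$ and $h_m<wp$.

If $h_m=wp$, then always $g\le0$, with equality iff $u=(r_{ji}p)_i$ for some $j$ with $w_j=w$. At such a point, $D(\lambda)$ is tangible iff $r_{ji}\ne0$ for all $i\neq j$ and $\alpha_j\lambda_j^d\in\mathcal T$. A vector $\lambda$ with these properties exists precisely when $j$ is critical. ∎

We now ask how far a quasilinear family can be from satisfying (0.2). In examples we may prescribe the values $|a_k|$ freely. Indeed, (1.1) realizes them by ghost coefficients after a common translation, which changes neither the Hölder ratios, nor the cases, nor $w$.

**Corollary 2.7.** *Let $\Gamma$ be discrete. In Cases I and IV, a quasilinear family has $h_m\le\sigma(m)p$ whenever $a_m\neq0$. For every mixed $m$, equality occurs for some quasilinear family.*

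*Proof.* Case I is clear. In Case IV we have $r_{ij}+r_{ji}\le d$, and so
$$dw\le\sum_jm_jw_j=\sum_{i<j}m_im_j(r_{ij}+r_{ji})\le d\,\sigma(m).\tag{2.2}$$

For equality, let $J=\{1,\dots,n\}$ and $M_j=m_1+\dots+m_j$. Take ghost coefficients with $c_j=M_jp$ and $|a_m|=dp$, and no other mixed term. This is Case IV, with $r_{ji}=M_j-M_i$ for $i\le j$ and $r_{ji}=d+M_j-M_i$ for $i>j$. Hence $w_j=d^2-\sum_i m_iM_i$ for every $j$. Both inequalities in (2.2) are equalities, and $h_m=wp=\sigma(m)p$. No index is critical, so the family is quasilinear. ∎

If $\Gamma\cong\mathbb Z$ and all $\alpha_i\neq0$, only Cases I and IV occur.

**Corollary 2.8.** *For $d\ge3$ the following are equivalent.*

1. *For all forms of degree $d$ over $R$ and all presentations, quasilinearity is equivalent to the validity of (0.2) for all mixed $m$.*
2. *$\Gamma$ is dense, and $\Gamma=C+d\Gamma$ for every nonzero convex subgroup $C$.*

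*Proof.* Under condition 2, only Case 0, Case I, and Case II with $\Delta=0$ occur. In these cases $m$ is excessive iff (0.2) fails.

If $\Gamma$ is discrete, then condition 1 fails by Corollary 2.7. Finally, suppose that $\gamma\notin C+d\Gamma$ with $C\ne0$, and choose $0<\delta\in C$. Take
$$c=(\gamma,-\gamma,0),\qquad m=(1,1,d-2),\qquad|a_m|=\delta,$$
and no other mixed term. Then $\Delta\supseteq C$, so we are in Case II or III. We have $h_m=d\delta>0$, but $\bar h_m=0$. The family is quasilinear and violates (0.2). ∎

Condition 2, required for all $d$, is the regular density of Robinson and Zakon [RZ]. It holds for dense subgroups of $\mathbb R$, and fails for the dense lexicographic product $\mathbb Z\times\mathbb Q$.

**Example 2.9.** Let $R$ be a tangible supersemifield with $\Gamma=\mathbb Z$, and let
$$f=\alpha_1\lambda_1^4+\dots+\alpha_4\lambda_4^4+a\lambda_1\lambda_2\lambda_3\lambda_4,\qquad|\alpha_i|=i-1,\quad|a|=2 .$$
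Here $h_m=2$ and $w=6$. So $f$ is quasilinear and violates (0.2), even when all five coefficients are tangible. For quadratic forms over $R$ this cannot happen with tangible coefficients.

## 3. Rigid coefficients

To pass from $\nu$-rigidity to rigidity, one must be able to cancel scalars in $R$ itself.

**Definition 3.1.** An element $\lambda\in R$ is **cancellable** if $\lambda a=\lambda b$ implies $a=b$. We say that $R$ has **property (C)** if every element of $\Gamma$ equals $|\lambda|-|\mu|$ with $\lambda,\mu$ cancellable.

Property (C) holds for tangible supersemifields, and also when $R=eR$. Products of cancellable elements are cancellable. So under (C), statement (1.1) holds with cancellable $\lambda_i\in R$ in place of ghosts.

Let $A=(A_k)$ be an array in $\Gamma\cup\{-\infty\}$, indexed by the exponents in $\mathbb N_0^n$, $n\geq2$. We call $l$ **isolated** if there is $t\in\Gamma^n$ with
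$$A_l+l\cdot t>A_k+k\cdot t\qquad\text{for all }k\ne l .$$

**Lemma 3.2.** *Put $c_i=A_{d\varepsilon_i}$, and let $m$ be mixed. Each of the following hypotheses implies that some mixed exponent is isolated.*

a) *There are $t\in\Gamma^n$ and $0<\delta\in\Gamma$ with $A_m+m\cdot t>c_i+dt_i+d^2\delta$ for all $i$.*

b) *$\Gamma$ is discrete, the $c_i$ are finite and congruent modulo $\mathbb Zp+d\Gamma$, and*
$$dA_m-m\cdot c>\big(1-\tfrac1n\big)\,d\,\sigma(m)\,p\qquad\text{in }\Gamma\otimes\mathbb Q .$$

*Proof.* a) Let $l$ maximize $\Phi(k)=A_k+k\cdot t+\|k\|^2\delta$. Since $\Phi(m)>\Phi(d\varepsilon_i)$ for all $i$, the exponent $l$ is mixed. With $t'_i=t_i+2l_i\delta$ we have
$$A_k+k\cdot t'=\Phi(k)-\|k-l\|^2\delta+\|l\|^2\delta .$$
This is maximal only at $k=l$.

b) Put $\kappa=1-\frac1n$ and
$$\Phi(k)=A_k-\tfrac1d\,k\cdot c-\kappa\,\sigma(k)p .$$
Then $\Phi$ vanishes on pure exponents, and $\Phi(m)>0$. Let $l$ be the lexicographically largest exponent maximizing $\Phi$. It is mixed. Write $c_i=c_1+d\gamma_i+\rho_ip$ with $\gamma_i\in\Gamma$ and $\rho_i\in\mathbb Z$, and put $y_i=\kappa l_i-\rho_i/d\in\mathbb Q$.

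The $n$ points $-y_i$ divide the circle $\mathbb R/\mathbb Z$ into $n$ arcs, some possibly of length zero. Either one arc is longer than $1/n$, or all have length $1/n$. Cutting the circle in a suitable arc, we find integers $z_i$ such that the numbers $v_i=z_i-y_i$ satisfy one of the following:

- $\max v_i-\min v_i<\kappa$;
- $\max v_i-\min v_i=\kappa$, and the maximum is attained only at $i=1$.

Put $t_i=z_ip-\gamma_i\in\Gamma$. Then $t_i=(v_i+\kappa l_i)p-(c_i-c_1)/d$. Using $\sigma(k)=(d^2-\|k\|^2)/2$, we obtain
$$(A_k+k\cdot t)-(A_l+l\cdot t)=\Phi(k)-\Phi(l)+\Big((k-l)\cdot v-\frac\kappa2\|k-l\|^2\Big)p.\tag{3.1}$$

Let $k\ne l$, and let $N>0$ be the sum of the positive entries of $k-l$. The negative entries sum to $-N$, and all entries are integers. Hence
$$(k-l)\cdot v\ \le\ N(\max v_i-\min v_i)\ \le\ \kappa N\ \le\ \frac\kappa2\|k-l\|^2 .$$
So (3.1) is at most $0$. Equality would force $\Phi(k)=\Phi(l)$ and the second alternative for $v$. It would also force the only positive entry of $k-l$ to be the first one. This contradicts the lexicographic choice of $l$. Thus $l$ is isolated. ∎

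**Theorem 3.3.** *Let $m$ be excessive in some presentation at $x$, and let $s$ be the number of elements of $J=\operatorname{supp}(m)$. If $\Gamma$ is discrete and Case I or IV holds, assume in addition that*
$$h_m>\Big(1-\frac1s\Big)\,d\,\sigma(m)\,p.\tag{3.2}$$
*Then there is a mixed $\nu$-rigid exponent $l$ with $\operatorname{supp}(l)\subseteq J$ and $a_l\ne0$. If $R$ has property (C), then $l$ can be chosen rigid.*

*In particular, if $\Gamma$ is dense, every family which is not quasilinear has a $\nu$-rigid mixed exponent with nonzero coefficient.*

*Proof.* Every presentation at $x$ restricts to a presentation at $(x_i)_{i\in J}$. So we may assume that $J=\{1,\dots,n\}$.

Choose a finite set $\mathcal P$ of presentations, containing the given one, with the following property. Whenever an exponent is not rigid, or not $\nu$-rigid, two members of $\mathcal P$ witness this. Put
$$A_k=\max_{a'\in\mathcal P}|a'_k| .$$
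Then $A_m\ge|a_m|$ and $A_{d\varepsilon_i}=c_i$.

We claim that $A$ has an isolated mixed exponent. We use the function $g$ from the proof of Theorem 2.6.

- If $\Gamma$ is dense, Case IV does not occur, and that proof gives $\lambda$ with $g(\lambda)>0$. Apply Lemma 3.2.a with $t_i=|\lambda_i|$ and $d^2\delta<g(\lambda)$.
- If $\Gamma$ is discrete and Case 0, II or III holds, that proof gives $\lambda$ with $g(\lambda)>d^2p$. Indeed, in Cases II and III we now have $\Delta\ne0$, so $d^2p\in\Delta$. Apply Lemma 3.2.a with $\delta=p$.
- In the remaining cases, Lemma 3.2.b applies by (3.2).

So let the mixed exponent $l$ be isolated at $t$. After a common translation we have $t_i=|\lambda_i|$ with nonzero $\lambda_i\in R$, which we take cancellable if (C) holds. Put $z=f(\sum\lambda_ix_i)$. Each $a'\in\mathcal P$ satisfies $|z|=\max_k(|a'_k|+k\cdot t)$, and hence
$$|z|=\max_k(A_k+k\cdot t)=A_l+l\cdot t .$$
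Thus $|a'_k\lambda^k|<|z|$ for all $k\ne l$ and all $a'\in\mathcal P$. It follows that
$$a'_l\lambda^l=z\ne0\qquad\text{for all }a'\in\mathcal P .$$
So the $a'_l$ are nonzero and have the same ghost value. Under (C) they are equal. By the choice of $\mathcal P$, the exponent $l$ is $\nu$-rigid, and rigid under (C). ∎

The next examples show that a hypothesis like (3.2) is necessary over every discrete $R$.

**Proposition 3.4.** *Let $\Gamma$ be discrete. There are forms of degree $d$ with the following Hölder ratios at the standard base, for which no mixed exponent is $\nu$-rigid.*

a) *For every $d$, a form on $R^2$ with $h_m=\frac12\,d\,\sigma(m)p$ for all mixed $m$.*

b) *For odd $d$ and every $n\ge2$, a form on $R^n$ with $h_m=d\big(\frac{\sigma(m)}2-\frac{o(m)-1}4\big)p$ for all mixed $m$. Here $o(m)$ is the number of odd entries of $m$.*

*Proof.* We take ghost coefficients with values $|a_k|=B_kp$, up to translation, where $B_k\in\mathbb Z$. Suppose that for each mixed $k$ there is $v=\varepsilon_i-\varepsilon_j$, with $i\neq j$ in $\operatorname{supp}(k)$, such that
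$$B_{k+v}+B_{k-v}\ge2B_k-1.\tag{3.3}$$
At a point where $a_k\lambda^k\ne0$, the terms at $k+v$ and $k-v$ cannot both have smaller value. Otherwise each would be smaller by at least $p$, contrary to (3.3). Since all terms lie in $eR$, replacing the single coefficient $a_k$ by $0$ leaves the function unchanged. So $k$ is not $\nu$-rigid.

For a), take $B_k=-\binom{k_1}2$. Then (3.3) holds with equality, and
$$h_m=\Big(m_1\tbinom d2-d\tbinom{m_1}2\Big)p=\tfrac12\,d\,m_1m_2\,p .$$

For b), take $B_k=-\sum_i\varphi(k_i)$ with $\varphi(N)=\lfloor(N-1)^2/4\rfloor$. The second difference of $\varphi$ is $0$ at odd $N$ and $1$ at even $N$. Some $k_i$ is odd, so (3.3) holds for this $i$ and any other $j\in\operatorname{supp}(k)$. Further, $h_m=d\big(\varphi(d)-\sum\varphi(m_i)\big)p$. The stated value follows, since $4\varphi(N)$ equals $N^2-2N+1$ for odd $N$ and $N^2-2N$ for even $N$. ∎

By a), the bound (3.2) is optimal for every exponent with $s=2$. For $d\ge3$, the form in a) is not quasilinear, by Corollary 2.7. So the alternative "quasilinear or $\nu$-rigid" fails in every degree $d\ge3$ when $\Gamma$ is discrete.

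## 4. The quadratic case

Let $(q,b)$ be a quadratic pair on an $R$-module $V$. We call a pair $(x,y)$ of vectors **borderline** if $\Gamma$ is discrete, $q(x)q(y)\ne0$, and
$$2|b(x,y)|=|q(x)|+|q(y)|+p .$$

**Theorem 4.1.** *Let $R$ be as in Convention 1.1.*

a) *If $(x,y)$ is not borderline, then it is quasilinear iff $b(x,y)^2\le_\nu q(x)q(y)$.*

b) *A borderline pair fails to be quasilinear iff, possibly after interchanging $x$ and $y$, there are $\lambda,\mu\in R$ with $\lambda^2q(x)\in\mathcal T$ and $\lambda q(x)\cong_\nu\mu\, b(x,y)$.*

c) *If $(x,y)$ is not quasilinear, all companions of $q$ have the same ghost value at $(x,y)$. If moreover the pair is not borderline and $R$ has property (C), they have the same value there.*

*Proof.* The only mixed exponent is $m=(1,1)$, with $a_m=b(x,y)$. We may assume $a_m\neq0$, and apply Theorem 2.6.

a) Cases 0 and I are immediate. In the other cases $h_m\equiv c_1-c_2\pmod{2\Gamma}$, so $\bar h_m\ne0$. Thus $h_m>0$ iff $\bar h_m>0$. Since $w=1$ in Cases III and IV, the claim follows.

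b) The equation $h_m=p$ forces Case IV with $r_{12}=r_{21}=1$. As $(c_1-c_2-p)/2=c_1-|a_m|$, the stated condition says that the index $1$ is critical.

c) Choose $\lambda,\mu$ with $q(\lambda x+\mu y)\ne\lambda^2q(x)+\mu^2q(y)$. They are nonzero. For every companion $b'$, the term $\lambda\mu b'(x,y)$ must be dominant, and so
$$|b'(x,y)|=|q(\lambda x+\mu y)|-|\lambda\mu| .$$
The last assertion follows from Theorem 3.3, since (3.2) now reads $h_m>p$. ∎

Over a tangible supersemifield, (C) holds and the condition in b) says that $q(x)$ or $q(y)$ is tangible. Thus Theorem 4.1 contains [QF2, Theorem 1.5].

**Examples 4.2.** In each example, $x,y$ is the standard base of $R^2$.

i) *Cancellation in $\mathcal G$ cannot be omitted.* Let $R=eR=\{0<1<g<g^2\}$ with $g^3=g^2$, and let $q=g\lambda^2+g^2\lambda\mu+g\mu^2$. Then (0.1) holds, but $q(x+y)=g^2\ne g=q(x)+q(y)$.

ii) *The condition in b) can be stronger than tangibility.* Let $R=\{0,1,e,g,g^2,\dots\}$ with $g>e$ a ghost, viewed as a subsemiring of a tangible supersemifield. For $q=\lambda^2+g\lambda\mu+g\mu^2$, the pair is borderline and $q(x)=1$ is tangible. The condition in b) would require $\lambda=1$ and $\mu g\cong_\nu1$, which is impossible. Since $q(y)$ is ghost, the pair is quasilinear.

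iii) *Property (C) cannot be omitted in c).* Take the subsemiring $R=\{0,1\}\cup\mathcal G$ of a nontrivial tangible supersemifield. The expressions $e\lambda^2+\lambda\mu$ and $e\lambda^2+e\lambda\mu$ define the same form, because their mixed terms differ only at $\lambda=\mu=1$. The pair is neither quasilinear nor borderline, but there are companions with $b(x,y)=1$ and with $b(x,y)=e$.

## 5. $f$-minimal vectors

Now let $R$ be *any* supertropical semiring, and let $f$ be a form of degree $d$ on a free $R$-module $V$. We use the minimal ordering of [QF2, §5], in which $y\le x$ means that $y+z=x$ for some $z$. This is a coordinatewise partial ordering. For scalars, $\mu<\lambda$ means that either $\mu<_\nu\lambda$, or $\mu\in\mathcal T$ and $\lambda=e\mu$.

A vector $x$ is **$f$-minimal** if $f(y)\ne f(x)$ for all $y<x$; see [QF2, §§6–7] and [IKR]. Since $f$ is monotonic, it suffices to test vectors $y$ which differ from $x$ in one coordinate.

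A nonzero $x$ with $f(x)=0$ is not minimal, so we assume $f(x)\ne0$. In this section $x_i$ denotes the $i$-th coordinate of $x$. Fix a presentation at the base vectors indexed by $\operatorname{supp}(x)$, and let $r$ be the number of dominant terms in $f(x)=\sum a_mx^m$. We say that the term $a_mx^m$ **misses** $i$ if $m_i=0$.

**Theorem 5.1.**

a) *Assume that $\operatorname{supp}(x)$ has $n>d$ elements. Then $x$ is $f$-minimal iff $r\ge2$, all dominant terms are tangible, and each $i\in\operatorname{supp}(x)$ is missed by at most one of them. In this case $n\le rd/(r-1)$.*

b) *Assume that $\mathcal G$ is a cancellative monoid, and let the support be arbitrary. Then $x$ is $f$-minimal iff one of the following holds.*

- *$r\ge2$, no coordinate of $x$ lies in $e\mathcal T$, and each $i\in\operatorname{supp}(x)$ is missed by at most one dominant term, which is then tangible.*
- *$r=1$, the dominant term misses no $i\in\operatorname{supp}(x)$, and it becomes tangible whenever one coordinate $x_i\in e\mathcal T$ is replaced by a tangible element with the same ghost value.*

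*Proof.* a) Suppose that $r=1$, or that some dominant term is ghost. Restricting $x$ to the at most $d$ indices occurring in that term does not change $f(x)$. If two dominant terms miss $i$, setting $x_i=0$ does not change $f(x)$ either. So the conditions are necessary.

Conversely, assume that they hold. Each nonzero $x_i$ divides a tangible term, and so is tangible. Let $y<x$ differ from $x$ only at $i$. Then $y_i<_\nu x_i$. Write a dominant term involving $x_i$ as $ax_i$. We have
$$ax_i+ay_i=a(x_i+y_i)=ax_i\in\mathcal T,$$
which forces $ay_i<_\nu ax_i$. Hence this term has strictly smaller ghost value at $y$. At most one term of $f(y)$ retains the ghost value $ef(x)$, and such a term is tangible. Since $f(x)$ is ghost, $f(y)\ne f(x)$.

Each index occurs in at least $r-1$ dominant terms, and each term involves at most $d$ indices. So $n(r-1)\le rd$.

b) Lowering the ghost value of $x_i$ strictly lowers that of each nonzero term involving $x_i$. So it preserves $f(x)$ iff the dominant terms missing $i$ have sum $f(x)$. For $r\ge2$, this means that at least two dominant terms miss $i$, or that a ghost one does. For $r=1$, it means that the dominant term misses $i$.

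The only other way to lower $x_i$ is to replace $x_i\in e\mathcal T$ by a tangible element with the same ghost value. This changes no ghost values, so it preserves $f(x)$ if $r\ge2$. If $r=1$ and the dominant term involves $x_i$, it preserves $f(x)$ iff that term stays ghost. ∎

**Remark 5.2.** For $d=2$, part a) gives the four configurations of [QF2, Theorem 7.2], now without any assumption on the supertropical semiring. The weaker bound $n\le2d$ already follows by the argument of [QF2, Proposition 6.4].

Part b) corrects cases 2) and 3) of [QF2, Theorem 6.7] in the version cited. There both coordinates must be tangible, while the mixed coefficient need not be. For instance, $q=\lambda^2+\lambda\mu$ has $q(1,e)=q(1,1)=e$, so $(1,e)$ is not $q$-minimal when $e\neq1$.
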